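\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Invariant volumes and Hamiltonization of rolling bodies]{Invariant volumes and Hamiltonization of convex bodies rolling on fixed or moving surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a convex rigid body of arbitrary shape and mass distribution which rolls without sliding on a surface in prescribed rigid motion. We reduce the existence of an invariant volume to two explicit equations. If the surface is neither planar nor spherical we find all their solutions: they form a family of solids of revolution which preserve a volume on every surface. On planes and spheres four families of solutions are known. We prove that there is no other one if two moments of inertia coincide, if a volume is preserved for two different radii, or if the surface is a plane and the body is algebraic and in general position at infinity. We also determine all convex bodies whose reduced equations on the plane become Hamiltonian after a change of time, for a smooth Poisson structure and with the energy as Hamiltonian. They are the Chaplygin ball and a family of egg-shaped solids of revolution.
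\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The bracket which governs a nonholonomic system does not satisfy the Jacobi identity. This holds for linear constraints and also for affine and time-dependent ones, which Iglesias, Marrero, Mart\'{\i}n de Diego and Sosa \cite{IMMS} described in a unified way by means of Lie affgebroids. It is therefore natural to ask which systems keep some part of the Hamiltonian theory: an invariant volume or, after reduction and a change of time, a true Poisson bracket. The oldest test for these questions is a convex body rolling without sliding on a surface.

For a fixed plane, four families of bodies with an invariant volume are known:
\begin{enumerate}
\item[(I)] bodies of any shape with spherical inertia tensor \cite{Y1};
\item[(II)] solids of revolution \cite{Ch1};
\item[(III)] balls whose centre is the centre of mass (Chaplygin balls) \cite{Ch2};
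\item[(IV)] ellipsoids confocal with their own ellipsoid of gyration \cite{Y2}.
\end{enumerate}
Borisov and Mamaev \cite{BM2} collected these cases, and their analogues on a sphere, in a hierarchy (see also \cite{Mam}). Necessary conditions have been obtained for finite-dimensional families of bodies: certain inhomogeneous ellipsoids \cite{BM3}, homogeneous ellipsoids \cite{GM}, unbalanced balls on the plane and Chaplygin balls on a circular cylinder \cite{FGM}. Bodies rolling with a planar face on a sphere are also treated in \cite{FGM}. The results of \cite{FGM,GM} combine the unimodularity criterion of Fedorov, Garc\'{\i}a-Naranjo and Marrero with computer algebra. For moving surfaces, where the constraints are affine, see \cite{CG,FGS}.

Less is known about Hamiltonization. On the five-dimensional reduced space the Chaplygin ball is Hamiltonian after a change of time \cite{BM1,GN}. Solids of revolution admit a Poisson bracket after a further reduction by their axial symmetry \cite{Ba,BM2,GMo}. It was asked in \cite{BM2} whether they admit one before this reduction, and the Hamiltonian nature of the family (I) was left open there too. For the ellipsoid of revolution, monodromy gives no obstruction \cite{BKK}.

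Our purpose is to treat the shape of the body as an unknown function. We obtain the following results.
\begin{itemize}
\item On a surface which is neither planar nor spherical, a volume is preserved exactly by the solids of revolution whose profile solves one explicit differential equation (Theorem \ref{thuniv}). These bodies preserve a volume on all surfaces.
\item A body outside the families (I)--(IV) preserves a volume on no surface if two of its moments of inertia coincide, and in any case on at most one plane or sphere, up to congruence (Theorems \ref{thsym}, \ref{thtwo} and \ref{thuniv}). The plane is excluded too if the body is algebraic and satisfies an explicit condition of general position (Theorem \ref{thalg}).
\item The Hamiltonizable bodies on the plane are the Chaplygin balls and the solids of revolution whose profile solves a second explicit equation (Theorem \ref{thham}). This answers both questions of \cite{BM2} for brackets which are smooth on the whole reduced space and have the energy as Hamiltonian.
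\end{itemize}
Apart from their spherical members, we have not found the two families of solids of revolution in the literature. One case is not settled here: a body with three different moments of inertia on one given plane or sphere, when neither Proposition \ref{propeq} nor Theorem \ref{thalg} applies.

The contents are arranged as follows. In Section 2 we fix the notation and recall the equations of motion. In Section 3 we obtain the equations for an invariant volume, and in Section 4 we solve them. Section 5 deals with Hamiltonization and Section 6 with examples. We close with a summary and the remaining problem.

\section{Rolling bodies as affine nonholonomic systems}

\subsection{The geometry of the body}
We take the mass equal to $1$ and the centre of mass as origin of the body frame. The inertia tensor $I$ is symmetric and positive definite, with eigenvalues $I_1,I_2,I_3$. The boundary $\Gamma$ of the body is a smooth closed surface of positive Gaussian curvature which surrounds the origin. We identify a scalar with the corresponding multiple of the identity and write $(a\otimes b)X=(b\cdot X)a$.

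At $r\in\Gamma$, let $n$ be the outer unit normal, $\Pi$ the orthogonal projection onto $T_r\Gamma$, $J=n\times\,$, $S=dn$ the shape operator and $H=\tr S$. We put
\[
h=r\cdot n>0,\qquad t=\Pi r,\qquad s=\tfrac12|r|^2,
\]
so that $\nabla s=t$, $\nabla h=St$ and $\nabla_Xt=X-hSX$. A symmetric endomorphism $A$ of $T_r\Gamma$ satisfies
\begin{equation}\label{two}
\adj A=\tr A-A=-JAJ,\qquad AJ+JA=(\tr A)J .
\end{equation}

The inertia tensor about the point $r$ is $K=I+|r|^2-r\otimes r$. We will use the objects
\[
Q=K^{-1},\qquad \Delta=\det K,\qquad G=\Pi Q_{|T_r\Gamma},\qquad g=\Pi Qn,\qquad k=\Pi Kn,
\]
\begin{equation}\label{objects}
\Lambda=G-\frac1h\,g\otimes t,\qquad \tau=\tr\Lambda,\qquad \theta=-(\adj G)t\cdot dr,
\end{equation}
and the functions
\[
u=g\cdot Jt=h\tr(J\Lambda),\qquad c=k\cdot Jt,\qquad \E=-h\tr(JS\Lambda).
\]
Since $K=\Delta\adj Q$, we have $(\adj G)g=-k/\Delta$. Thus,
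\begin{equation}\label{Gg}
Gg\cdot Jt=u\tr G+\frac c\Delta,\qquad g\cdot JGt=-\frac c\Delta .
\end{equation}

\subsection{The equations of motion}
The body rolls on a connected oriented surface $\Sigma$, the {\it support}. A configuration consists of an attitude $\mathcal R\in SO(3)$ and of contact points $r\in\Gamma$, $r'\in\Sigma$ such that the normal of $\Sigma$ at $r'$ is $-\mathcal Rn$. The configuration space is thus a circle bundle over $\Gamma\times\Sigma$. Contacts at other points are disregarded. Let $S'$ be the shape operator of $\Sigma$, transported to $T_r\Gamma$ by $\mathcal R$. We assume that
\[
\hat S=S+S'
\]
is positive definite in every configuration and we put $B=\hat S^{-1}$. We call $\Sigma$ {\it spherical of curvature $\kappa$} if $S'$ is the constant $\kappa$. This includes the plane ($\kappa=0$) and a spherical cavity ($\kappa<0$). Any other support has a non-umbilic point.

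If $\omega$ is the angular velocity in the body frame, the inertial motion on a fixed support obeys (see \cite{BM2})
\begin{equation}\label{motion}
\dot r=BJ\omega,\qquad K\dot\omega=K\omega\times\omega-r\times(\omega\times\dot r).
\end{equation}
In terms of $M=K\omega$, the second equation is $\dot M=M\times\omega+\dot r\times(\omega\times r)$.

Now let $\Sigma$ perform a prescribed rigid motion and add a potential. This is a time-dependent system with affine constraints in the sense of \cite[Section 6.2]{IMMS}. In a frame attached to $\Sigma$ the constraints are linear again, and the Lagrangian is the previous kinetic energy plus terms of degree one and zero in the velocities. Therefore, if $\omega$ denotes the relative angular velocity, the only change in \eqref{motion} is an additional term
\begin{equation}\label{gyro}
\mathcal G\omega+\mathcal F,\qquad \mathcal G^T=-\mathcal G,
\end{equation}
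on the right of the second equation, where $\mathcal G$ and $\mathcal F$ depend on time and on the configuration.

\subsection{Solids of revolution}
Suppose that $I=\mu+\varepsilon\, e\otimes e$ with $|e|=1$, and put
\[
r_3=r\cdot e,\qquad \chi=n\cdot e,\qquad \rho=\mu+|r|^2,\qquad \nu=\mu e+r_3r .
\]
Then $\Delta=\rho\,(\mu(\rho+\varepsilon)+\varepsilon r_3^2)$ and $K\nu=(\Delta/\rho)e$. For $v\perp r$ we have $Kv=\rho v+\varepsilon(e\cdot v)e$, so $Qv=v/\rho-\varepsilon(e\cdot v)\nu/\Delta$. Since $\Lambda X=\Pi Qv$ with $v=X-(t\cdot X)n/h\perp r$, it follows that
\begin{equation}\label{Lsym}
\Lambda=\frac1\rho-\frac{\varepsilon}{h\Delta}\,\Pi\nu\otimes(h\,\Pi e-\chi t).
\end{equation}

The body is a {\it solid of revolution} if, in addition, $\Gamma$ is invariant under the rotations about $\R e$. Then $h$ is a function of $\chi\in[-1,1]$ and, with $R=h-\chi h'$,
\begin{equation}\label{rev}
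r=Rn+h'e,\qquad t=h'\,\Pi e,\qquad S^{-1}=R+h''\,\Pi e\otimes\Pi e .
\end{equation}

In this notation, the family (I) is given by $I=\mu$, the family (III) by $t=0$, and the family (IV) by $\Gamma=\{r\cdot(I+\lambda)^{-1}r=1\}$ with $\lambda$ constant.

\section{The equations for an invariant volume}

We regard the configuration space as a hypersurface of $SE(3)$. The supports $\Sigma_\delta$ parallel to $\Sigma$ at distance $\delta$ define, locally, a foliation by such hypersurfaces. We denote by $\mathrm{vol}$ the quotient of the Haar volume by $d\delta$.

\begin{lemma}\label{lemdiv}
The divergence of \eqref{motion} with respect to $\sqrt\Delta\;\mathrm{vol}\wedge d^3\omega$ is
\[
\theta(\dot r)+(n\cdot\omega)\tr\big(BJ(S+h\Lambda)\big).
\]
The term \eqref{gyro} does not change it.
\end{lemma}

\begin{proof}
First, fix $\omega$. The configuration moves by $\dot{\mathcal R}v=\mathcal R(\omega\times v)$ and $\dot{\mathbf q}=-\mathcal R(\omega\times r)$, where $\mathbf q$ is the centre of mass. The same formulas on the supports $\Sigma_\delta$ give a vector field on $SE(3)$ which preserves $\delta$, and its divergence is $-\dv_{\mathbf q}\mathcal R(\omega\times r)$. A normal translation of the body does not change $r$. For a tangential translation $X$, the normals remain opposite if $S\,dr=-S'(X+dr)$, that is, $dr=-BS'X$. Hence this part of the divergence is
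\[
(n\cdot\omega)\tr(JBS')=-(n\cdot\omega)\tr(JBS)=(n\cdot\omega)\tr(BJS).
\]

Next, we compute the trace of $\partial\dot\omega/\partial\omega$. The maps $v\mapsto Q(Kv\times\omega)$, $v\mapsto Q(K\omega\times v)$ and $Q\mathcal G$ have trace zero. The map $v\mapsto-Q(r\times(v\times\dot r))$ has trace $r\cdot Q\dot r-(r\cdot\dot r)\tr Q=-\dot\Delta/2\Delta$, which is compensated by the factor $\sqrt\Delta$. The remaining map $v\mapsto-Q(r\times(\omega\times BJv))$ has trace
\[
(r\cdot\omega)\tr(BJG)-t\cdot BJQ\omega .
\]
For $\omega=n$ this is $h\tr(BJ\Lambda)$. For $\omega=-J\hat SX$, so that $\dot r=X$, it equals
\[
t\cdot\adj(BJG)\,\omega=t\cdot(\adj G)J(\adj B)J\hat SX=\theta(X),
\]
by \eqref{two}. The result follows by linearity in $\omega$.
\end{proof}

\begin{theorem}\label{thcrit}
For a body and a support, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] The inertial motion on the fixed support preserves a smooth volume form.
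\item[(2)] For some potential and some rigid motion of the support, there is an invariant volume form whose density does not depend on the velocities.
\item[(3)] There is one such form which is invariant for all potentials and all rigid motions of the support.
\item[(4)] $d\theta=0$, and $\tr(J\hat S(S+h\Lambda))=0$ in every configuration.
\end{enumerate}
In this case the form in {\rm(3)} is $e^\psi\sqrt\Delta\;\mathrm{vol}\wedge d^3\omega$, where $\psi\in C^\infty(\Gamma)$ and $d\psi=-\theta$.
\end{theorem}

\begin{proof}
Note that $BJ=J\hat S/\det\hat S$. Since $\Gamma$ is simply connected, Lemma \ref{lemdiv} gives $(4)\Rightarrow(3)$, and clearly (3) implies (1) and (2).

Assume (1) or (2) and write the invariant form as $e^\psi\sqrt\Delta\;\mathrm{vol}\wedge d^3\omega$. As in \cite{FGM,Ko}, we keep the terms of Liouville's equation which are linear in $\omega$ at $\omega=0$. At a fixed time we obtain a function $\psi$ of the configuration such that
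\begin{equation}\label{liou}
\dot\psi+\theta(\dot r)+(n\cdot\omega)\tr\big(BJ(S+h\Lambda)\big)=0\qquad\mbox{for all }\omega .
\end{equation}
Let $\vartheta$ be the angle on the fibres of the circle bundle. Taking $\omega=n$, we see that $\partial_\vartheta\psi$ has period $\pi$, because $S'$ has. Since $\psi$ has period $2\pi$, it has period $\pi$ too.

For $\omega=-J\hat SX$ the body rolls without twisting. The velocity of the configuration is then $X^\Gamma+X^\Sigma$, the sum of the horizontal lifts of $(X,0)$ and $(0,\mathcal RX)$ with respect to the two Levi-Civita connections. A half-turn of the body about $n$ changes the sign of $\mathcal RX$. Comparing \eqref{liou} at $\vartheta$ and $\vartheta+\pi$, we deduce that $X^\Gamma\psi=-\theta(X)$.

Now fix $r'$, so that $\psi$ is a function on the frame bundle of $\Gamma$. By the last equation, $\partial_\vartheta\psi$ is constant along horizontal curves. As the curvature of $\Gamma$ does not vanish, $\partial_\vartheta\psi$ is constant, and hence zero by periodicity. Therefore $\theta$ is exact and the trace in \eqref{liou} vanishes.
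\end{proof}

\begin{definition}
The body is said to preserve volume on $\Sigma$ if the conditions of Theorem \ref{thcrit} hold.
\end{definition}

In order to use the condition $d\theta=0$, we introduce the function $F=2h\tau u+hc/\Delta$ and the $1$-form $\varpi=(\Delta/h)\,g\cdot dr$.

\begin{lemma}\label{lemid}
If $dA$ is the area form of $\Gamma$, then
\begin{align}
d\theta&=(F-uH+\E)\,dA,\label{id1}\\
d\varpi+2\tau\,ds\wedge\varpi&=\frac{\Delta}{h^2}\,(F-uH-\E)\,dA.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Let $\{e_1,e_2\}$ be an orthonormal basis of $T_r\Gamma$. The derivative of $K$ along $X$ is $K_X=2(t\cdot X)-X\otimes r-r\otimes X$. Since $X\times r=(JX\cdot t)n-hJX$, we have
\begin{equation}\label{Eform}
\E=t\cdot JSg-h\tr(JSG)=\sum_ie_i\cdot Q(Se_i\times r).
\end{equation}
Put $v=Q(n\times r)$. Then $\Pi v=GJt$, $v\cdot n=u$ and $\theta=Jv\cdot dr$. Thus $d\theta=\dv(\Pi v)\,dA$, and
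\[
\dv(\Pi v)=\E-uH-\sum_ie_i\cdot QK_{e_i}v .
\]
The last sum is $2Qt\cdot v-(r\cdot v)\tr G-\Pi v\cdot Qr$. Using $t\cdot G^2Jt=(\tr G)\,t\cdot GJt$ and \eqref{Gg}, it reduces to
\[
2u\,g\cdot t-hu\tr G-h\,Gg\cdot Jt=-F .
\]
This proves \eqref{id1}.

Next, write $d(g\cdot dr)=(\curl g)\,dA$, where $\curl g=\sum_iJe_i\cdot\nabla_{e_i}g$. With $q=n\cdot Qn$,
\[
\nabla_Xg=(G-q)SX-2(t\cdot X)(G+q)g+(r\cdot Qn)GX+(g\cdot X)(Gt+hg).
\]
By \eqref{two} and \eqref{Eform}, the first term contributes $\tr(JSG)=(J\nabla h\cdot g-uH-\E)/h$ to $\curl g$. By \eqref{Gg}, the other three contribute $-2u\tr Q-2c/\Delta$, $0$ and $c/\Delta$. Moreover, $\nabla\log\Delta=2(\tr Q)t-2Gt-2hg$, so $J\nabla\log\Delta\cdot g=2u\tr Q+2c/\Delta$. Consequently,
\[
d\varpi=\frac\Delta h\Big(\frac c\Delta-\frac{uH+\E}{h}\Big)dA .
\]
Since $ds\wedge\varpi=(\Delta u/h)\,dA$, we obtain \eqref{id2}.
\end{proof}

\begin{corollary}\label{corcrit}
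{\rm a)} The body preserves volume on a spherical support of curvature $\kappa$ if and only if
\begin{equation}\label{system}
\E=\kappa u,\qquad (H-\kappa-2h\tau)\,u=\frac{hc}{\Delta}.
\end{equation}

{\rm b)} It preserves volume on a non-spherical support if and only if $d\theta=0$ and $S+h\Lambda$ is scalar at every point. It then preserves volume on every support.
\end{corollary}

\begin{proof}
a) For $\hat S=S+\kappa$ we have $\tr(J\hat S(S+h\Lambda))=\kappa u-\E$. Now use \eqref{id1}.

b) Put $A=S+h\Lambda$ and turn the body about $n$ at a non-umbilic point of $\Sigma$. The traceless part of $S'$ describes a circle which spans the traceless symmetric maps. So $\tr(J\hat SA)=0$ for all angles implies that $A=a_1+a_2J$ with $a_1,a_2\in\R$. Then $\tr(J\hat SA)=-a_2\tr\hat S$, and $a_2=0$. Conversely, if $A$ is scalar the trace vanishes for every symmetric $\hat S$.
\end{proof}

\section{Solution of the volume equations}

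We begin by checking the known families.

\begin{proposition}\label{propfour}
The bodies {\rm(I)--(IV)} satisfy $u=c=\E=0$. In particular, they preserve volume on every spherical support.
\end{proposition}

\begin{proof}
It suffices to see that $c=0$ and that $\Lambda$ is symmetric and commutes with $S$. For (I) and (II) this follows from \eqref{Lsym} and \eqref{rev}, because $k$ and $t$ are parallel. For (III), $t=0$ and $S$ is scalar. For (IV), $n$ is parallel to $(I+\lambda)^{-1}r$, which spans the kernel of $I+\lambda-r\otimes r=K+\lambda-|r|^2$. Hence $g=k=0$ and $\Lambda=G$. Moreover, $S$ is proportional to $\Pi(I+\lambda)^{-1}$, which is the inverse of $K+\lambda-|r|^2$ on $T_r\Gamma$.
\end{proof}

\subsection{Bodies with two equal moments of inertia}

\begin{theorem}\label{thsym}
If $I_1=I_2\neq I_3$ and the body preserves volume on some support, then it is a solid of revolution.
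\end{theorem}

\begin{proof}
By Corollary \ref{corcrit} b), we may assume that the support is spherical, of curvature $\kappa$. We must show that $w=e\cdot(n\times r)$ vanishes. Consider the vector field $V=\Pi\nu$ on $\Gamma$. Since $J(h\Pi e-\chi t)=\Pi(r\times e)$ and $\varepsilon\ne0$, the equation $\tr(J\hat S\Lambda)=0$ and \eqref{Lsym} give $\hat SV\cdot(r\times e)=0$. As $\nu\cdot(r\times e)=0$, we have $V\cdot(r\times e)=-(\nu\cdot n)w$. Therefore,
\[
V(w)=SV\cdot(r\times e)+e\cdot(n\times\nu)=(r_3+\kappa\,\nu\cdot n)\,w .
\]
On the other hand, $\nabla_XV=(e\cdot X)t+r_3X-(\nu\cdot n)SX$ and $\mu\,e\cdot V=|V|^2-r_3\,t\cdot V$. The identity $\mu w=V\cdot Jt$ shows that $V\neq0$ where $w\ne0$, and that $\Theta=e^{s/\mu}|w|/|V|$ is bounded there. From the previous formulas,
\begin{equation}\label{growth}
V(\log\Theta)=(\nu\cdot n)\,\frac{V\cdot\hat SV}{|V|^2}+\frac{r_3\,(t\cdot V)^2}{\mu|V|^2}.
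\end{equation}

Suppose that $w\neq0$ and $r_3>0$ at some point, and follow the flow of $V$ forwards. Then $w$ never vanishes along the orbit. The field $V$ is a positive multiple of the gradient of $r_3e^{s/\mu}$. Thus $r_3$ stays above a positive constant and the orbit approaches the zero set of $V$. On this set $h\,\nu\cdot n=\nu\cdot r=\rho\,r_3$. Hence the right side of \eqref{growth} is eventually larger than a positive constant, which contradicts the boundedness of $\Theta$. So $w=0$ where $r_3>0$. Replacing $e$ by $-e$ and using continuity, $w=0$ everywhere.
\end{proof}

\subsection{Bodies with three different moments of inertia}

\begin{proposition}\label{propu}
If $I_1,I_2,I_3$ are different and $u=c=0$ on $\Gamma$, then the body belongs to {\rm(III)} or {\rm(IV)}.
\end{proposition}

\begin{proof}
Take a point with $t\neq0$ and $g\neq0$. The plane orthogonal to $Jt$ contains $n$, $Qn$ and $Kn$, and it is spanned by the first two. Hence it is $K$-invariant and $Jt$ is an eigenvector of $K$. Since $Jt\perp r$, it is an eigenvector of $I$, and $r$ lies in a principal plane. At a point with $t=g=0$, the vector $Ir=Kr$ is parallel to $r$, so $r$ lies on a principal axis.

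The principal planes cut $\Gamma$ into eight connected open sets. Each of them is the disjoint union of its closed subsets $\{t=0\}$ and $\{g=0\}$, so one of the two equations holds on its closure. Adjacent closures share points outside the axes. Thus, either $t=0$ on $\Gamma$, which is (III), or $g=0$ on $\Gamma$.

In the second case $Kn=(|r|^2-\lambda)n$ for a smooth function $\lambda$, that is, $(I+\lambda)n=hr$. Outside the principal planes $I+\lambda$ is therefore invertible and $r\cdot(I+\lambda)^{-1}r=1$. Differentiating along $\Gamma$, we get $|(I+\lambda)^{-1}r|^2d\lambda=0$. So $\lambda$ is constant and we obtain (IV).
\end{proof}

\begin{theorem}\label{thtwo}
A body preserves volume on two spherical supports of different curvatures if and only if it belongs to one of the families {\rm(I)--(IV)}.
\end{theorem}

\begin{proof}
If \eqref{system} holds for two values of $\kappa$, the first equation gives $u=0$ and then the second gives $c=0$. Now apply Theorem \ref{thsym} and Propositions \ref{propfour} and \ref{propu}.
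\end{proof}

For a single support, the equilibria of the heavy body on a horizontal plane give a simple obstruction.

\begin{proposition}\label{propeq}
If $I_1,I_2,I_3$ are different and the body preserves volume on some support, then every isolated critical point of $|r|$ on $\Gamma$ lies in a principal plane.
\end{proposition}

\begin{proof}
We may assume that the support is spherical. Put $W=(H-\kappa-2h\tau)g-hk/\Delta$. By \eqref{system}, $s$ is a first integral of $JW$, whose flow therefore preserves the critical set of $s$. So $W=0$ at an isolated critical point. At such a point $Kn=In$ and $Qn$ is parallel to $(I+h^2)^{-1}n$. Thus $n$, $In$ and $(I+h^2)^{-1}n$ are linearly dependent, and $r=hn$ lies in a principal plane.
\end{proof}

\subsection{Non-spherical supports}

\begin{theorem}\label{thuniv}
The following conditions are equivalent:
\begin{enumerate}
\item[(1)] The body preserves volume on some non-spherical support.
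\item[(2)] The body preserves volume on every support.
\item[(3)] The body is a solid of revolution, with $I=\mu+\varepsilon\,e\otimes e$, and $h(\chi)$ satisfies
\begin{equation}\label{odeU}
\Delta\,h''+\varepsilon\,(\mu+r_3h')\,R^2\,\big(R+(1-\chi^2)h''\big)=0 .
\end{equation}
\end{enumerate}
Here $R=h-\chi h'$, $r_3=\chi h+(1-\chi^2)h'$, $\rho=\mu+h^2+(1-\chi^2)h'^2$ and $\Delta=\rho\,(\mu(\rho+\varepsilon)+\varepsilon r_3^2)$.
\end{theorem}

\begin{proof}
By Corollary \ref{corcrit} b), each of (1) and (2) means that $d\theta=0$ and $S+h\Lambda$ is scalar. For a solid of revolution $d\theta=0$, by Proposition \ref{propfour}. From \eqref{Lsym} and \eqref{rev}, $S+h\Lambda$ is then a scalar minus
\[
\Big(\frac{h''}{R\,(R+(1-\chi^2)h'')}+\frac{\varepsilon R\,(\mu+r_3h')}{\Delta}\Big)\,\Pi e\otimes\Pi e .
\]
So it only remains to prove that (2) forces the body to be a solid of revolution.

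If $I$ is scalar then so is $\Lambda$. Hence $S$ is scalar and $\Gamma$ is a sphere, which is symmetric about an axis through the origin. If exactly two moments coincide we apply Theorem \ref{thsym}. If all three are different, the body belongs to (III) or (IV) by Theorem \ref{thtwo}. At a point of the first principal axis, $\Lambda$ is diagonal with entries $1/(I_i+h^2)$, $i=2,3$, and $S$ is diagonal with entries $1/h$ or $h/(I_i+\lambda)$, respectively. In both cases the entries of $S+h\Lambda$ are given by a strictly decreasing function of $I_i$, so this map is not scalar.
\end{proof}

\subsection{Algebraic bodies on the plane}

Suppose that $\Gamma$ is contained in the zero set of an irreducible real polynomial $\Phi$ of degree $d$, with leading form $\Phi_d$. Since its real zero set has dimension two, $\Phi$ is irreducible over $\C$. Let $\mathcal C=\{\zeta\cdot\zeta=0\}\subset\C P^2$ be the absolute conic.

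\begin{definition}
The body is algebraic in general position if $\Phi_d$ is not identically zero on $\mathcal C$ and vanishes at some $\zeta\in\mathcal C$ with $(\zeta\cdot I\zeta)(\zeta\cdot I^{-1}\zeta)\neq0$.
\end{definition}

When the moments of inertia are different, only eight points of $\mathcal C$ are excluded. The condition can then fail only on finitely many subspaces of codimension $2d$ in the space of complex forms of degree $d$.

\begin{theorem}\label{thalg}
A body which is algebraic in general position and has three different moments of inertia preserves volume on the plane if and only if it belongs to the family {\rm(IV)}.
\end{theorem}

The idea is to expand the volume equations at the point $\zeta$. We first write them in suitable coordinates. Let $\varphi(b)=\det(b-I)=b^3-\sigma_1b^2+\sigma_2b-\sigma_3$ and $Z=\sigma_1I-I^2=\sigma_2-\adj I$, and put
\[
x=r\cdot r,\qquad y=r\cdot Ir,\qquad z=r\cdot Zr .
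\]
Then $\Delta=\sigma_3+z+xy$. Where $(x,y)$ are coordinates on $\Gamma$, we write $z=z(x,y)$ and
\begin{gather*}
a=z_x,\qquad b=z_y,\qquad \alpha=a+y,\qquad\beta=b+x,\qquad \ell=\sigma_1+x-b,\\
P=z-ax-by,\qquad w=a-b^2+\sigma_1b-\sigma_2,\qquad p=ab-\sigma_3=\varphi(b)+bw,\\
U=p-P=\alpha\beta-\Delta,\qquad Y=\ell U-\alpha w,\qquad T=(\beta\ell-w)P-yU+xY .
\end{gather*}
The vector $N=(Z-bI-a)r$ is normal to $\Gamma$ and does not vanish outside the principal planes. Hence $P=N\cdot r\neq0$ there, and $n/h=N/P$.

\begin{lemma}\label{lemcoord}
If the body preserves volume on the plane, then
\begin{gather}
(\beta P+xU)a_x+(T+2yU)a_y+(P\Delta+yY)b_y-wP+\frac{UT}{\Delta}=0,\label{A}\\
wP=U\Big(\frac{2T}{\Delta}-\frac{PH}{h}\Big).\label{B}
\end{gather}
Moreover, there are polynomials $C_1,C_2$ in $a,b,P,x$ such that $|N|^2=C_1-\varphi(b)y$ and
\begin{equation}\label{Hh}
\frac{PH}{h}=\frac{C_2}{|N|^2}-2\big(a_x|\Pi r|^2+2a_y\,\Pi r\cdot\Pi Ir+b_y|\Pi Ir|^2\big).
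\end{equation}
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem $(I-b)N=(p-wI)r$, so $KN=\beta N+Ur-wIr$, where $Ir=Kr$. We apply $\adj K$ and use
\[
(\adj K)r=\adj(I+x)\,r=-N-\beta Ir+(\beta\ell-w)r
\]
to obtain the polynomial identity
\[
(\adj K)N=\alpha N+U\,Ir-Yr .
\]
Thus $2\varpi=(U\,dy-Y\,dx)/P$. Since $\tau=\tr Q-r\cdot Qn/h$ and $\tr\adj K=\alpha+\beta\ell-w$, we also get $\tau=T/(P\Delta)$.

For $\kappa=0$, the equations \eqref{system} say that $\E=0$ and $F=uH$. Then \eqref{id2} reads
\[
(U/P)_x+(Y/P)_y+\tau U/P=0 .
\]
This becomes \eqref{A} after substituting
\begin{gather*}
P_x=-xa_x-ya_y,\qquad P_y=-xa_y-yb_y,\\
U_x=\beta a_x+\alpha a_y,\qquad Y_y=(\beta\ell-\alpha-w)a_y+\Delta b_y-w .
\end{gather*}
Next, $\Delta u$ and $c$ are equal to $U$ and $-w$ times the common factor $(h/P)\,Ir\cdot Jt$, which is not zero because $dx\wedge dy\neq0$. So the second equation in \eqref{system} is \eqref{B}.

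Finally, $PH/h$ is the surface divergence of $N$. This gives \eqref{Hh} with $\tr(\Pi(Z-bI-a))$ as its first term. Put $L=I-b$, so that
\[
Z-bI-a=(\sigma_1b-2b^2-a)+(\sigma_1-3b)L-L^2 .
\]
Then that term equals $-2w+(|LN|^2-(\sigma_1-3b)N\cdot LN)/|N|^2$. Modulo polynomials in $a,b,P,x$, the relations $LN=(p-wI)r$ and $z=P+ax+by$ give
\begin{equation}\label{mod}
\begin{gathered}
N\cdot Ir\equiv-wy,\qquad|Ir|^2\equiv(\sigma_1-b)y,\qquad |N|^2\equiv-\varphi(b)y,\\
N\cdot LN\equiv w^2y,\qquad |LN|^2\equiv\big((\sigma_1-b)w^2-2pw\big)y .
\end{gathered}
\end{equation}
Hence $|N|^2\tr(\Pi(Z-bI-a))\equiv2w\varphi(b)y+(2bw^2-2pw)y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thalg}]
Sufficiency is Proposition \ref{propfour}. Assume that the body preserves volume on the plane. It suffices to prove that $U=0$ identically, since then $u=c=0$ and Proposition \ref{propu} applies. Note that a sphere is not in general position.

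Let $\mathbb K$ be the field of algebraic functions of an indeterminate $x$. Over $\mathbb K$, the projective curve $\{\Phi=0,\ r\cdot r=x\}$ passes through $\zeta$ and has no component at infinity. Along a branch at $\zeta$ the function $y$ has a pole, so this branch expresses $r$ by Puiseux series in $1/y$ with coefficients in $\mathbb K$. As $x$ and $y$ are algebraically independent, we obtain an embedding of the function field of $\{\Phi=0\}$ in the field of these series. In particular, $(x,y)$ are coordinates at a generic point of $\Gamma$. The embedding commutes with $\partial_x$ and $\partial_y$, because derivations extend uniquely to algebraic extensions. Therefore the rational identities of Lemma \ref{lemcoord} hold for the series, and $P\neq0$.

In what follows, $O$, $o$ and limits refer to the degree in $y$. Note that $\partial_x$ and $y\partial_y$ do not raise it. We have
\[
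z/y\to b_0=-\sigma_3\,\frac{\zeta\cdot I^{-1}\zeta}{\zeta\cdot I\zeta}\in\C\setminus\{0\}.
\]
Put $\xi=x+b_0$, $\varphi_0=\varphi(b_0)$, $a_0=b_0^2-\sigma_1b_0+\sigma_2$ and $z=a_0x+b_0y+\tilde z$. Then $\tilde z=o(y)$, $\alpha/y\to1$, $\Delta/y\to\xi$ and
\begin{equation}\label{basic}
P=\tilde z-x\tilde z_x-y\tilde z_y,\qquad w=\tilde z_x+O(\tilde z_y),\qquad U=\varphi(b)+bw-P .
\end{equation}
In particular, $\tilde z\neq0$.

\smallskip
{\it Step 1: $\varphi_0\neq0$ and $\tilde z=O(1)$.} Let $f(x)y^\gamma$ be the leading term of $\tilde z$ and $j=1-\gamma>0$. Suppose that $\varphi_0=0$ or $\gamma>0$. Then $\varphi(b)=o(y^\gamma)$, and the coefficients of $y^\gamma$ in $w$, $P$ and $U$ are $f'$, $P_0=jf-xf'$ and $U_0=b_0f'-P_0$. The coefficients of $y^{\gamma+1}$ in $Y$ and $T$ are $-f'$ and $-(U_0+xf')$. Thus the coefficient of $y^{2\gamma}$ in \eqref{A} is
\[
(\xi P_0+xU_0)f''+\gamma(U_0-xf')f'+\gamma jff'-f'P_0-U_0(U_0+xf')/\xi,
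\]
and its vanishing simplifies to
\[
b_0j\,(ff''-f'^2)+U_0P_0/\xi=0 .
\]
If $P_0=0$, then $f$ is a multiple of $x^j$, which is not a solution. So $v=f'/P_0\in\mathbb K$ is defined, and the equation becomes $b_0(v'-v^2)+(b_0v-1)/\xi=0$. Then $\Psi=\exp(-\int v\,dx)$ satisfies $\xi\Psi''+\Psi'+\Psi/b_0=0$. This is Bessel's equation of order zero in the variable $2\sqrt{\xi/b_0}$. By a theorem of Liouville, it has no non-zero solution with an algebraic logarithmic derivative (see \cite[\S\S4.7--4.75]{Wa} or \cite{Kol}). This is a contradiction.

\smallskip
{\it Step 2: the limit of $\tilde z$.} We now write $\tilde z=f(x)+\delta$ with $\delta=o(1)$, where $f$ may be zero. The limits of $w$, $P$ and $U$ are $f'$, $P_0=f-xf'$ and $U_0=\varphi_0+\xi f'-f$. Since $\varphi_0\neq0$, it follows from \eqref{mod} that $|\Pi r|^2\to x$ and that $\Pi r\cdot\Pi Ir$ and $|\Pi Ir|^2$ are $O(y)$. By \eqref{Hh}, $PH/h\to-2xf''$. With $D=\xi f''-f'$ and $E=\xi P_0+xU_0$, the limits of \eqref{A} and \eqref{B} are
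\begin{equation}\label{limit}
ED=U_0^2,\qquad \xi f'P_0=2U_0(xD-U_0).
\end{equation}

Suppose that $U_0\neq0$. If $P_0=0$, then $f'$ and $U_0$ are constants and the first equation says $U_0=-xf'$, which is absurd. If $P_0\neq0$, then \eqref{limit} gives $f'=-2U_0^2/E$ and $\xi f''=-U_0^2/E$. Therefore
\[
(P_0/U_0)'=-Ef''/U_0^2=1/\xi,
\]
which is impossible for an algebraic function. Hence $U_0=0$ and $f'P_0=0$, that is, $f=-\varphi_0x/b_0$ or $f=\varphi_0$.

When $\delta\neq0$, we denote its leading term by $\eta(x)y^\gamma$, where now $\gamma<0$, and we put again $j=1-\gamma$. In both cases
\[
P=P_0+(j\eta-x\eta')y^\gamma+o(y^\gamma),\qquad U=(\xi\eta'-j\eta)y^\gamma+o(y^\gamma).
\]

\smallskip
{\it Step 3: $f=-\varphi_0x/b_0$ is impossible.} Here $P_0=0$, so $\delta\neq0$. Moreover $w\to f'\neq0$, $Y/y\to-f'$, $T/y\to-xf'$ and $PH/h\to0$. The coefficients of $y^\gamma$ in \eqref{A} and \eqref{B} give, respectively,
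\[
\gamma\,\frac{\eta'}{\eta}=\frac j\xi-\frac{j^2}{x},\qquad \frac{\eta'}{\eta}=\frac{2j}{\xi}-\frac jx .
\]
Since $b_0\neq0$, comparison of the poles at $\xi=0$ yields $\gamma=1/2$, which contradicts $\gamma<0$.

\smallskip
{\it Step 4: if $f=\varphi_0$, then $\delta=0$.} Suppose that $\delta\neq0$. Now $P\to\varphi_0$, while $T/\Delta$ and $PH/h$ tend to zero. By \eqref{B}, $w=o(y^\gamma)$, so $\eta$ is constant. Put $\gamma_1=\max(\gamma-1,2\gamma)$ and define constants $c_1,c_2$ by
\[
U/y=c_1y^{\gamma_1}+o(y^{\gamma_1}),\qquad U^2/\varphi_0=c_2y^{\gamma_1}+o(y^{\gamma_1}).
\]
Thus $c_1\neq0$ if $\gamma\leq-1$ and $c_2\neq0$ if $\gamma\geq-1$. With $\ell_0=\xi+\sigma_1-2b_0$, the definition of $T$ and \eqref{Hh} give
\begin{align*}
\frac{T}{P\Delta}&=\frac{\ell_0}{y}-\frac{U}{\varphi_0\xi}+o(1/y)+o(U)+O(w),\\
\frac Hh&=\frac{C_3(x)}{y}+o(1/y)+O(w),
\end{align*}
where $C_3$ is a polynomial. Hence \eqref{B} implies that
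\[
w=\Big(c_1C_4(x)-\frac{2c_2}{\xi}\Big)y^{\gamma_1}+o(y^{\gamma_1}),\qquad C_4=2\ell_0-C_3 .
\]
By \eqref{basic}, $\delta_x=O(y^{\gamma_1})$, and then $a_x=w_x+o(y^{\gamma_1})$. In \eqref{A}, the terms $(T+2yU)a_y$ and $yYb_y$ are $o(y^{\gamma_1})$, and $yb_y=\gamma U/y+o(y^{\gamma_1})$. Dividing by $\varphi_0$, we are left with
\[
\xi w_x-w+(\gamma\xi+\ell_0)\frac Uy-\frac{U^2}{\varphi_0\xi}=o(y^{\gamma_1}),
\]
that is,
\[
c_1\big(\xi C_4'-C_4+(\gamma+1)\xi+\sigma_1-2b_0\big)+\frac{3c_2}{\xi}=0 .
\]
The pole shows that $c_2=0$, so $\gamma<-1$ and $c_1\neq0$. But $\xi C_4'-C_4$, as a polynomial in $\xi$, has no linear term. Thus $\gamma=-1$, a contradiction.

We conclude that $\tilde z=\varphi_0$, and then $U=0$ by \eqref{basic}.
\end{proof}

\section{Hamiltonization and the nonholonomic bracket}

In this section the support is a fixed plane. After reduction by $SE(2)$, the phase space is $S^2\times\R^3$, with points $(n,M)$. It is the dual of the bundle $\mathcal A\to S^2$ of angular velocities. For a potential $V(n)$, such as gravity, let $X_V$ be the reduced vector field and $\mathcal H_V=\frac12M\cdot QM+V$ the energy.

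We recall that $X_V$ is the Hamiltonian vector field of $\mathcal H_V$ for the reduced nonholonomic bracket (see \cite{FGM}). This bracket is linear. It corresponds to a skew-symmetric bracket $[\cdot,\cdot]$ on the sections of $\mathcal A$, with anchor $\varrho(\omega)=n\times\omega$. In a local frame,
\begin{equation}\label{ham}
\dot q^i=\varrho^i_\alpha\frac{\partial\mathcal H_V}{\partial p_\alpha},\qquad
\dot p_\alpha=-\varrho^i_\alpha\frac{\partial\mathcal H_V}{\partial q^i}-C_{\alpha\beta}^\gamma\,p_\gamma\frac{\partial\mathcal H_V}{\partial p_\beta}.
\end{equation}
A linear bracket is Poisson if and only if the corresponding structure on $\mathcal A$ is a Lie algebroid.

\begin{definition}
The body is Hamiltonizable if there exist a smooth Poisson structure $\pi$ and a smooth function $f>0$, defined on a neighbourhood of $\{M=0\}$, such that $X_0=f\,\pi^\sharp(d\mathcal H_0)$.
\end{definition}

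Note that no assumption is made on the rank of $\pi$ or on the way in which $\pi$ and $f$ depend on $M$.

\begin{theorem}\label{thham}
The following conditions are equivalent:
\begin{enumerate}
\item[(1)] The body is Hamiltonizable.
\item[(2)] $X_0$ has a first integral $\phi(n)\,M\cdot n$ with $\phi>0$.
\item[(3)] The body is a Chaplygin ball, or it is a solid of revolution, with $I=\mu+\varepsilon\,e\otimes e$, such that $h(\chi)$ satisfies
\begin{equation}\label{odeH}
\big((\mu+\varepsilon\chi^2)h+\varepsilon\chi(1-\chi^2)h'\big)\,h''=h'\,(h-\chi h')\,(hh'-\varepsilon\chi).
\end{equation}
\item[(4)] There are a linear Poisson structure $\pi$ on $S^2\times\R^3$ and a function $f(n)>0$ such that $X_V=f\,\pi^\sharp(d\mathcal H_V)$ for every potential $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that $(4)\Rightarrow(1)$.

$[(1)\Rightarrow(2)]$ Give weight $1$ to $M$ and weight $0$ to $n$, and expand $\pi=\pi_{-2}+\pi_{-1}+\cdots$ and $f=f_0+\cdots$ in Taylor series at $M=0$. Since $\mathcal H_0$ has weight $2$ and $X_0$ has weight $1$, we get $\pi_{-2}^\sharp(d\mathcal H_0)=0$. The bivector $\pi_{-2}$ is vertical and constant on the fibres, while $\partial\mathcal H_0/\partial M$ takes all values. Thus $\pi_{-2}=0$. The terms of lowest weight now show that $\pi_{-1}$ is a linear Poisson structure and that $X_0=f_0\,\pi_{-1}^\sharp(d\mathcal H_0)$.

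Hence $\mathcal A$ has a Lie algebroid structure with anchor $\varrho/f_0$. This anchor is surjective and its kernel is the line bundle $\R n$. The bracket induces a connection on this line bundle, which is flat by the Jacobi identity. As $S^2$ is simply connected, there is a section $\phi n$ with $\phi>0$ which commutes with all sections. Then $\phi\,M\cdot n$ is a Casimir function of $\pi_{-1}$, and so a first integral.

$[(2)\Leftrightarrow(3)]$ Put $m=n\cdot Kn$ and write $\omega=\omega_nn-JSX$, where $X=\dot r$. From \eqref{motion}, the derivative of $M\cdot n=m\,\omega_n-k\cdot JSX$ is $\omega_n\,t\cdot X+hX\cdot JSX$. Thus $\phi\,M\cdot n$ is conserved if and only if $d\log\phi=-ds/m$ and
\[
JSX\cdot\big(hmX+(t\cdot X)k\big)=0\qquad\mbox{for all }X .
\]
The last condition says that $S^{-1}(hm+k\otimes t)$ is scalar, and this scalar is positive, as one sees by taking $X\perp t$. Therefore (2) is equivalent to
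\begin{equation}\label{Ham2}
d\Big(\frac{ds}{m}\Big)=0,\qquad S=\lambda\Big(1+\frac{k\otimes t}{hm}\Big)\quad\mbox{for a smooth function }\lambda>0 .
\end{equation}
A Chaplygin ball satisfies \eqref{Ham2}. For a solid of revolution the first condition always holds. Using \eqref{rev}, $k=(\varepsilon\chi-hh')\Pi e$ and $m=\mu+\varepsilon\chi^2+(1-\chi^2)h'^2$, the second one becomes \eqref{odeH}. It remains to see that \eqref{Ham2} has no other solutions.

Where $t\neq0$, the symmetry of $S$ implies that $k$ is parallel to $t$. So $e_1=t/|t|$ and $e_2=Je_1$ are principal directions, with curvatures $\lambda_1=\lambda(1+k\cdot t/(hm))$ and $\lambda$. From $dh=\lambda_1ds$ and \eqref{Ham2}, the functions $h$, $\lambda_1$ and $m$ depend locally only on $s$. The same is then true of $|t|^2=2s-h^2$, of $n\cdot In=m-|t|^2$, and of the derivative $2\lambda_1(In\cdot t)/|t|^2$ of the latter with respect to $s$. Since $k\cdot t=In\cdot t-h|t|^2$, it follows that $e_2(\lambda)=0$. Moreover, $\nabla_{e_2}e_1=(1-h\lambda)e_2/|t|$, so the Codazzi equation gives
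\[
e_1(\lambda)=(\lambda_1-\lambda)(1-h\lambda)/|t| .
\]
Consequently, the vector $W=n-\lambda r\in\R^3$ satisfies
\[
dW=-\frac{\lambda}{m}\,(k\cdot dr)\,W
\]
where $t\neq0$. In the interior of $\{t=0\}$ we have $W=0$. By continuity, this linear equation holds on all of $\Gamma$.

If $W$ vanishes somewhere, it vanishes everywhere. Then $t=0$ and the body is a Chaplygin ball. Otherwise $W$ has a constant direction $e$, so $e\cdot(n\times r)=0$ and $\Gamma$ is invariant under the rotations about $\R e$. The function $n\cdot In$ is invariant under these rotations on the non-empty open set $\{t\neq0\}$. Hence $I$ is invariant too.

$[(3)\Rightarrow(4)]$ We combine a gauge transformation, as in \cite{GN,GMo}, with Chaplygin's reducing multiplier (compare \cite{BBM}). Let $\xi=\phi n$ be given by (2). Since $\varrho(\xi)=0$, the map $[\xi,\cdot\,]$ is tensorial, and it kills $\xi$. By \eqref{ham}, the conservation of $M\cdot\xi$ means that this map is skew-symmetric for the metric $K$. Thus $[\xi,\cdot\,]=b\,\xi\times_K\cdot\,$ for a smooth function $b$, where $\times_K$ is the vector product of $K$. The bracket
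\[
[v,v']_1=[v,v']-b\,v\times_Kv'
\]
defines the same equations \eqref{ham}, and $\xi$ is central for it.

The tensor $\varrho[v,v']_1-[\varrho v,\varrho v']$ vanishes for $v=\xi$. As $S^2$ has dimension two, it equals $\alpha(\varrho v)\varrho v'-\alpha(\varrho v')\varrho v$ for a $1$-form $\alpha$ on $S^2$. In a frame $\{v_1,v_2,\xi\}$ with $\varrho v_i=\partial/\partial q^i$, the divergence of \eqref{ham} is $\alpha(\dot q)$. On the other hand, the invariant volume of Theorem \ref{thcrit} and Proposition \ref{propfour} descends to the reduced space, with a density which depends only on $q$. Hence $\alpha$ is closed, and $\alpha=-d\log f$ for some $f>0$ on $S^2$.

For the bracket $f^{-1}[\cdot,\cdot]_1$, the anchor $f^{-1}\varrho$ then preserves brackets. So the Jacobiator is a skew-symmetric tensor. It vanishes when one argument is $\xi$ and, since $\mathcal A$ has rank three, it is zero. The associated linear Poisson structure satisfies (4).
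\end{proof}

\begin{remark}{\rm
Smoothness at $M=0$ is used in the first implication. The theorem makes no claim about brackets which exist only on an open set of regular invariant tori, or about Hamiltonians other than the energy.\hfill$\diamondsuit$}
\end{remark}

\section{Examples}

\subsection{A convex body on a table with variable angular velocity}
The homogeneous ball on such a table is the example of \cite[Section 6.3]{IMMS}. By Theorem \ref{thcrit} and Proposition \ref{propfour}, every body of the families (I)--(IV) preserves a volume on it, whatever the law of rotation. The same is true if the table tilts or vibrates, or is replaced by a moving sphere.

For (I) and (II) we have $(\adj G)t=t/(\mu+|r|^2)$. For (IV) we have $2(\adj G)t=\nabla\log(\Delta/(|r|^2-\lambda))$. So the densities with respect to $\mathrm{vol}\wedge d^3\omega$ are
\[
\mbox{(I), (II):}\ \sqrt{(\mu+|r|^2)\Delta},\qquad
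\mbox{(III):}\ \sqrt\Delta,\qquad
\mbox{(IV):}\ \frac{\Delta}{\sqrt{|r|^2-\lambda}} .
\]

A homogeneous ellipsoid with different semi-axes $a_i$ has $5I_i=a_1^2+a_2^2+a_3^2-a_i^2$. The vectors $(1,1,1)$, $(a_i^{-2})$ and $(I_i^{\pm1})$ are linearly independent for each choice of the sign, so the body is in general position. It does not belong to (IV). Thus Theorem \ref{thalg} contains the theorem of \cite{GM}.

\subsection{Bodies which preserve volume on all surfaces}
For $\varepsilon=0$, equation \eqref{odeU} is $h''=0$. Its solutions $h=h_0+h_1\chi$, $|h_1|<h_0$, are the balls with spherical inertia tensor and arbitrary centre of mass. For small $\varepsilon$ the equation can be solved for $h''$ near any of these functions, and it is regular on all of $[-1,1]$. By continuous dependence, we obtain a two-parameter family of analytic strictly convex bodies for each such inertia tensor. None of them is a ball if $\varepsilon\neq0$, because $\mu+r_3h'=\mu+h_1(h_0\chi+h_1)$ cannot vanish identically. In particular, a Chaplygin ball whose inertia tensor is not spherical preserves volume on no non-spherical support. For circular cylinders, compare \cite{FGM}.

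\subsection{Hamiltonizable eggs}
Equation \eqref{odeH} is regular on $[-1,1]$ near the positive constants, and these are solutions. Hence, for every axially symmetric inertia tensor, each $h(0)>0$ and each small $h'(0)\neq0$ define an analytic strictly convex Hamiltonizable body. It remains Hamiltonizable under potentials $V(n)$ which break the axial symmetry.

These bodies are not balls, since $h''=0$ and $h'\neq0$ contradict \eqref{odeH} at $\chi=0$. So Routh's unbalanced sphere is not Hamiltonizable. Moreover, on any convex solution the coefficient of $h''$ in \eqref{odeH} equals $hmR/(R+(1-\chi^2)h'')>0$. By uniqueness, $h'$ vanishes either everywhere or nowhere. Therefore a non-spherical Hamiltonizable body has exactly two equilibria on a horizontal plane and no equatorial plane of symmetry. In particular, a homogeneous ellipsoid of revolution is Hamiltonizable only if it is a ball.

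\section{Conclusions and future work}

We have studied invariant volumes and Poisson structures for rolling bodies of arbitrary convex shape. In summary:
\begin{itemize}
\item The existence of an invariant volume with density independent of the velocities is decided by two explicit equations, which do not involve the potential or the motion of the support.
\item The classification is complete for all non-spherical supports, for all bodies with two equal moments of inertia, and for algebraic bodies in general position on the plane. Any body outside the four known families preserves volume for at most one value of the curvature of the support.
\item The Hamiltonizable bodies on the plane are completely classified.
\end{itemize}

We have not proved that the exceptional value of the curvature never occurs. By Proposition \ref{propu}, this amounts to showing that every closed convex solution of \eqref{system} satisfies $u=0$, and we expect this to be true. It would also be interesting to extend Theorem \ref{thham} to spherical supports and, in terms of the aff-Poisson brackets of \cite{IMMS}, to rotating ones.

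\end{document}
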